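# The algebra generated by inner derivations: arbitrary algebras, C\*-algebras and group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Shulman and V. Shulman asked for an effective description of the subalgebra of $B\otimes B^{op}$ generated by the elements $a\otimes1-1\otimes a$. We give one for every algebra $B$ in characteristic other than 2 and 3, and relate it to the cyclic homology group $HC_1(B)$. We extend their Banach-algebra theorem from $C(K)$ and abelian group algebras to all C\*-algebras and all group algebras $L^1(G)$. The main tool is a lemma on alternating Hochschild cocycles. It also shows that every bounded Jordan derivation of $L^1(G)$ into a Banach bimodule is a derivation.

## 1. Introduction

Throughout, $k$ is a field of characteristic different from 2 and 3, and $B$ is a unital associative $k$-algebra. Banach algebras are complex. We write $[a,b]=ab-ba$ and $a\circ b=ab+ba$. In $B\otimes B^{op}$ put
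$$\delta_a=a\otimes1-1\otimes a,\qquad a\wedge b=a\otimes b-b\otimes a,$$
$$\mu(a\otimes b)=ab,\qquad \mu'(a\otimes b)=ba,\qquad \sigma(a\otimes b)=b\otimes a .$$

Let $T$ be the non-unital subalgebra generated by all $\delta_a$, and let $N=\ker\mu\cap\ker\mu'$. Since $\ker\mu$ is a left ideal and $\ker\mu'$ is a right ideal, $T\subset N$. On a $B$-bimodule, $T$ acts as the algebra generated by the inner derivations, so it preserves every Lie submodule.

For a Banach algebra, let $\mathfrak N$ be the common kernel of $\mu$ and $\mu'$ in the projective tensor product $B\hat\otimes B^{op}$. Then $\overline T\subset\overline N\subset\mathfrak N$.

### Previously known results

Shulman and Shulman [SS] proved the following over $\mathbb C$. We use the numbering of the arXiv version.

* $T=N$ for singly generated algebras, finite-dimensional semisimple algebras, and unitized algebras of finite-rank operators. Equality fails for $\mathbb C[x,y]$, $\mathbb C[x^{\pm1}]$ and $\mathbb C(x)$.
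* $\overline T=\mathfrak N$ for several classes of commutative Banach algebras, including $C(K)$ and group algebras of discrete abelian groups.
* For the unitized compact operators on a space with the approximation property, $N^2\subset\overline T$. For Hilbert space, $T$ and $N$ have the same closure as algebras of operators on $\mathcal K(H)$.

They asked whether $\overline T=\mathfrak N$ for the uniform algebras $R(K)$ and $A(K)$, and left open whether $\overline N\neq\mathfrak N$ can occur. Brešar and Špenko [BŠ, Corollary 3.6] extended $T=N$ to finite-dimensional central simple algebras in characteristic 0. I know of no stronger published results on these equalities.

The problem turns out to involve Jordan derivations. Johnson [J2] proved that bounded Jordan derivations into Banach bimodules are derivations for C\*-algebras, and for $L^1(G)$ with $G$ amenable. For general $G$ the question is recorded as open in [ABEV, Remark 3.3], even for the module $L^1(G)^*$.

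### New results

A *Jordan form* on $B$ is an alternating bilinear form $\phi$ with $\phi(a^2,a)=0$ for all $a$. It is *inner* if $\phi(a,b)=\ell([a,b])$ for a linear functional $\ell$. In the Banach setting we require $\ell$ to be bounded. Such forms were studied, for another purpose, in [ABEV] and [B2]. Put
$$C=\operatorname{span}\{a^2\wedge a:a\in B\}.$$

**Theorem A.** *For every $B$,*
$$T=\operatorname{span}\{\delta_a,\delta_a^2,\delta_a^3:a\in B\}=\{t\in N:\ t-\sigma t\in C\}.$$
*There is a natural surjection $N/T\to HC_1(B)$, and $T=N$ if and only if every Jordan form is inner.*

*If $B$ is a Banach algebra, then $\overline T=\mathfrak N$ if and only if every bounded Jordan form is a weak\* limit of inner forms in $(B\hat\otimes B)^*$.*

The *Kronecker algebra* is the four-dimensional path algebra of the quiver $\bullet\rightrightarrows\bullet$.

**Theorem B.** *The map $N/T\to HC_1(B)$ is an isomorphism in each of the following cases:*

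1. *$B$ is commutative;*
2. *the ideal generated by the commutators is all of $B$;*
3. *$\operatorname{char}k=0$ and $B$ is generated, as a unital algebra, by two elements;*
4. *$k$ is algebraically closed, $B$ is finite-dimensional, and neither $k[\varepsilon]/(\varepsilon^2)$ nor the Kronecker algebra is a quotient of $B$.*

*If the Kronecker algebra is a quotient of $B$, the map is not injective.*

Case 2 includes all noncommutative simple algebras and all matrix algebras $M_n(R)$ with $R$ unital and $n\ge2$. Corollary 4.2 deduces exact criteria for free algebras and for finite-dimensional algebras of finite global dimension.

**Theorem C.** *We have $\overline T=\mathfrak N$ for every unital C\*-algebra, and for the unitization of $L^1(G)$ for every locally compact group $G$.*

So over these algebras, every closed Lie submodule of a Banach bimodule is invariant under $x\mapsto\sum a_ixb_i$ whenever $\sum\|a_i\|\|b_i\|<\infty$ and $\sum a_ib_i=\sum b_ia_i=0$.

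Theorem C rests on the next result, which answers the question in [ABEV].

**Theorem D.** *Let $A$ be either $L^1(G)$ for a locally compact group $G$, or a unital Banach algebra that is the closed span of a bounded group of invertible elements. Then every bounded Jordan derivation from $A$ into a Banach $A$-bimodule is a derivation.*

The last theorem extends [SS, Theorem 4.5] from Hilbert space to all Banach spaces and answers the two questions of [SS].

**Theorem E.**

1. *Let $X$ be any Banach space, $\mathcal A(X)$ the closure of the finite-rank operators, and $B=\mathbb C1+\mathcal A(X)$. Let $\pi(a\otimes b)x=axb$ for $x\in\mathcal B(X)$. Then $\pi(T)$ is dense in $\pi(\mathfrak N)$ in the operator norm.*
2. *Let $K\subset\mathbb C$ be compact and $B=R(K)$ or $A(K)$. If $\overline T=\mathfrak N$, then every component of the interior of $K$ is simply connected. The converse holds if $\mathbb C\setminus K$ has finitely many components.*
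3. *There is a Banach algebra with $\overline N\ne\mathfrak N$.*

For $\mathbb C1+\mathcal A(X)$ with general $X$, and for infinitely connected $K$, the projective-norm criterion of Theorem A applies, but we do not determine in general when it is satisfied.

## 2. Proof of Theorem A

**Three factors suffice.** Let $T_n$ be the span of all products of between 1 and $n$ elements $\delta_a$, and let $T_0=0$. Since $[\delta_a,\delta_b]=\delta_{[a,b]}$, the product $\delta_{a_1}\cdots\delta_{a_n}$ is symmetric in $a_1,\dots,a_n$ modulo $T_{n-1}$. For $n\le4$ the number $n!$ is invertible in $k$, so polarization gives
$$T_n=T_{n-1}+\operatorname{span}\{\delta_a^n:a\in B\}.$$

The polynomial identity $(x-y)^4=4(x-y)(x^3-y^3)-3(x^2-y^2)^2$ gives
$$\delta_a^4=4\delta_a\delta_{a^3}-3\delta_{a^2}^2 .$$
Hence $T_4=T_3$, and therefore $T=T_3$. This is the first description.

**The membership criterion.** By polarization, $C$ is also the span of the tensors
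$$(a\circ b)\wedge c+(b\circ c)\wedge a+(c\circ a)\wedge b. \tag{2.1}$$
Taking $b=c=1$ shows that $\delta_a=a\wedge1\in C$. The tensor $\delta_a^2$ is symmetric, and
$$\delta_a^3=a^3\wedge1-3\,a^2\wedge a .$$
Thus $C\subset T$ and $(1-\sigma)T\subset C$.

Define $\theta(t)=\mu(t)\otimes1+1\otimes\mu'(t)-t-\sigma t$. Then $\theta(a\otimes b)=\delta_a\delta_b$, so
$$t+\sigma t=-\theta(t)\in T\qquad(t\in N). \tag{2.2}$$
Since $2t=(t+\sigma t)+(t-\sigma t)$, the second description follows.

**The quotient.** Let $Z=\{\sum a_i\wedge b_i:\sum[a_i,b_i]=0\}$ be the antisymmetric part of $N$. We have shown that $N/T\cong Z/C$.

Let $C'\subset Z$ be the span of the tensors $ab\wedge c+bc\wedge a+ca\wedge b$. Connes' complex gives $HC_1(B)=Z/C'$ [L, §2.1]. Taking $a=b=c$ shows that $C\subset C'$. We obtain an exact sequence
$$0\to C'/C\to N/T\to HC_1(B)\to0. \tag{2.3}$$

Jordan forms correspond to the linear functionals on $(B\wedge B)/C$, and inner forms to those vanishing on $Z/C$. So $T=N$ exactly when all Jordan forms are inner.

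**The Banach case.** A bounded Jordan form vanishes on symmetric tensors and on $C$, hence on $\overline T$.

Conversely, let $t\in\mathfrak N\setminus\overline T$. The map $\theta$ is bounded, so $t+\sigma t\in\overline T$ as in (2.2). Thus $t-\sigma t\notin\overline T$. Choose a bounded functional $\beta$ that vanishes on $T$ but not on $t-\sigma t$. Then $\phi(a,b)=\beta(a\wedge b)$ is a bounded Jordan form with $\phi(t)\ne0$.

Hence $\overline T=\mathfrak N$ if and only if all bounded Jordan forms vanish on $\mathfrak N$. Now $\mathfrak N\subset\ker(\mu-\mu')$, and $1-\sigma$ maps $\ker(\mu-\mu')$ into $\mathfrak N$. So an alternating form vanishes on $\mathfrak N$ exactly when it vanishes on $\ker(\mu-\mu')$. The annihilator of this kernel is the weak\* closure of the range of $(\mu-\mu')^*$, and that range is the space of inner forms. ∎

## 3. Alternating cocycles

Let $M$ be a $B$-bimodule. An *alternating cocycle* is a bilinear map $f:B\times B\to M$ with $f(a,a)=0$ and
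$$af(b,c)-f(ab,c)+f(a,bc)-f(a,b)c=0. \tag{3.1}$$

A *Jordan derivation* is a linear map $D:B\to M$ with $D(a^2)=a\circ D(a)$. Its defect
$$f(a,b)=D(ab)-aD(b)-D(a)b$$
is an alternating cocycle.

From $2xyx=x\circ(x\circ y)-x^2\circ y$ one gets the standard formulas
$$D(xyx)=D(x)yx+xD(y)x+xyD(x),\qquad D(x^n)=\sum_{i=0}^{n-1}x^iD(x)x^{n-1-i}. \tag{3.2}$$
If $M$ is unital, then also $D(1)=0$ and $D(x^{-1})=-x^{-1}D(x)x^{-1}$.

For an alternating cocycle, (3.1) reads
$$f(ab,c)+f(bc,a)=af(b,c)-f(a,b)c.$$
Add the same equation for $(c,a,b)$ and subtract the one for $(b,c,a)$. This gives
$$2f(ab,c)=a\circ f(b,c)+b\circ f(a,c)+[c,f(a,b)]. \tag{3.3}$$
Taking $a=b$ shows that **$f$ is a Jordan derivation in each variable**. Antisymmetrizing in $a,b$ gives
$$f([a,b],c)=[c,f(a,b)]. \tag{3.4}$$
Formulas (3.2)–(3.4) do not require an identity element.

The following lemma is the key step. Its first ingredient, (3.5), is a version of a classical identity of Herstein and Brešar for Jordan derivations.

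**Lemma 3.1.** *Let $M$ be unital, $f$ an alternating cocycle, and $a,b\in B$. Put $z=[a,b]$ and $m=f(a,b)$. Let $S=\{a,b\}$; if $a$ and $b$ are invertible, we also allow $S=\{a^{\pm1},b^{\pm1}\}$. Let $B_0$ be the unital subalgebra generated by $S$, and $M_0$ the $B_0$-subbimodule generated by $m$.*

*Then $f(B_0,B_0)\subset M_0$, and the ideal $I$ of $B_0$ generated by $z$ satisfies $IM_0=M_0I=0$.*

*Proof.* **Step 1.** Give $B\oplus M$ the associative product
$$(x,u)(y,v)=(xy,\ xv+uy+f(x,y)).$$
The subspace $B\oplus0$ is closed under squaring, hence under $x\circ y$ and $xyx$. In any associative algebra,
$$[a,b]p[a,b]=(a\circ b)p(a\circ b)-2a(bpb)a-2b(apa)b .$$
The commutator of $(a,0)$ and $(b,0)$ is $(z,2m)$. So for $p\in B$, both $(z,2m)(p,0)(z,2m)$ and $(z,0)(p,0)(z,0)$ lie in $B\oplus0$. Subtracting them gives
$$zpm+mpz=0\qquad(p\in B). \tag{3.5}$$

**Step 2.** By (3.4), $f(z,p)=[p,m]$. In particular $[z,m]=0$. Together with (3.5) for $p=1$, this gives
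$$zm=mz=0. \tag{3.6}$$
Hence, for all $p\in B$,
$$z^2pm=-zmpz=0,\qquad mpz^2=-zpmz=0, \tag{3.7}$$
$$f(z^2,p)=z\circ[p,m]=zpm-mpz=2zpm. \tag{3.8}$$

**Step 3.** The identity $[a,b]f(a,b)=0$ from (3.6) holds for every pair $a,b$. Linearizing in $b$ gives
$$[a,w]m+zf(a,w)=0 .$$
Take $w=z$. Since $f(a,z)=-[a,m]$, (3.6) reduces this to $-2zam=0$. By symmetry $zbm=0$. By (3.8) and the formula for inverses, $f(s,z^2)=0$ for all $s\in S$.

**Step 4.** The formula for inverses also gives $f(S,S)\subset M_0$. Induction on the total length of two words in $S$, using (3.3), gives $f(B_0,B_0)\subset M_0$.

By (3.7), $z^2$ annihilates $M_0$ on both sides. So for $p,q\in B_0$, (3.3) becomes
$$2f(pq,z^2)=p\circ f(q,z^2)+q\circ f(p,z^2).$$
With Step 3, this shows that $f(p,z^2)=0$ for all $p\in B_0$. Now (3.8) and (3.5) give $zB_0m=mB_0z=0$. ∎

**Proposition 3.2.** *Let $B$ be a Banach algebra, $M$ a unital Banach bimodule, and $f$ a bounded alternating cocycle. If $a,b$ belong to a bounded group of invertible elements of $B$, then $f(a,b)=0$.*

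*Proof.* Apply Lemma 3.1 with $S=\{a^{\pm1},b^{\pm1}\}$. The element
$$c=aba^{-1}b^{-1}=1+z(ba)^{-1}$$
acts as the identity on both sides of $M_0$. By (3.2), $f(c^n,p)=nf(c,p)$ for $p\in B_0$. The left side is bounded in $n$, so $f(c,p)=0$.

Apply (3.3) to the factorization $ab=c\cdot ba$. It gives $f(ab,p)=f(ba,p)$ for $p\in B_0$. Thus $[p,m]=f(z,p)=0$.

In particular $m$ commutes with $a$, so $f(a^n,b)=na^{n-1}m$. Hence
$$m=n^{-1}a^{1-n}f(a^n,b)\longrightarrow0 .\qquad∎$$

## 4. Proof of Theorem B

Give $B^*$ the actions $(x\ell y)(w)=\ell(ywx)$. For a Jordan form $\phi$, put
$$\psi(a,b,c)=\phi(ab,c)+\phi(bc,a)+\phi(ca,b). \tag{4.1}$$
By (2.3), the map $N/T\to HC_1(B)$ is injective exactly when $\psi=0$ for every Jordan form.

The form $\psi$ is cyclically invariant. By (2.1), $\psi(a,b,c)+\psi(b,a,c)=0$. So $\psi$ is alternating. For $D(a)=\phi(a,\cdot)$ we have
$$D(ab)-aD(b)-D(a)b=\psi(a,b,\cdot). \tag{4.2}$$
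Thus $D$ is a Jordan derivation, as observed in [ABEV, Theorem 3.1].

Call an alternating trilinear form $\psi$ *admissible* if $f(a,b)=\psi(a,b,\cdot)$ satisfies (3.1). By (4.2), the form (4.1) is admissible. An admissible form that vanishes whenever one argument lies in a given ideal descends to an admissible form on the quotient.

**Case 1.** If $B$ is commutative, (2.1) shows that $C=C'$.

**Case 3.** Let $a,b$ generate $B$, and use the notation of Lemma 3.1. For $w\in I$ we have $m(w)=(wm)(1)=0$. So $m$ is a functional on the commutative algebra $B/I$.

Let $x=a+\lambda b$ with $\lambda\in k$. Then $f(x,b)=m$. By (3.2), for $n\ge0$,
$$n\,m(x^n)=f(x^n,b)(x)=\psi(x^n,b,x)=-\psi(x,b,x^n)=-m(x^n).$$
In characteristic 0 this gives $m(x^n)=0$, and the powers $(a+\lambda b)^n$ span $B/I$. So $m=0$, and Lemma 3.1 gives $f=0$.

For the remaining cases we use the following lemma. Its methods are Herstein's. The vanishing of $\psi$ in Case 2 is known in substance from work on Jordan maps [B1, B2, N], but we include a proof.

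Write $B^{(1)}=L=\operatorname{span}[B,B]$ and $B^{(n+1)}=\operatorname{span}[B^{(n)},B^{(n)}]$. Let $J$ be the ideal generated by $B^{(3)}$.

**Lemma 4.1.** *Let $\psi$ be admissible, and let $\mathcal R=\{r:\psi(r,\cdot,\cdot)=0\}$.*

(a) *There is an alternating bilinear form $\omega$ on $L$ such that $\psi(u,c,d)=\omega(u,[c,d])$ for $u\in L$ and $c,d\in B$. Every $\operatorname{ad}d$ is self-adjoint for $\omega$, and $\omega(B^{(2)},L)=0$.*

(b) *$\mathcal R$ is a subalgebra containing $J$.*

(c) *Every simple quotient of $B/J$ is commutative.*

*Proof.* (a) Evaluating (3.4) at $d$ gives
$$\psi([a,b],c,d)=-\psi([c,d],a,b).$$
So $\omega$ is well defined and alternating. For $u,v\in L$,
$$\omega(u,[d,v])=\psi(u,d,v)=-\psi(v,d,u)=\omega([d,u],v).$$
Thus $\operatorname{ad}[c,d]=[\operatorname{ad}c,\operatorname{ad}d]$ is both self-adjoint and skew-adjoint. This gives $\omega(B^{(2)},L)=0$.

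(b) By (3.3) and (3.4), $\mathcal R$ is a subalgebra and a Lie ideal. By (a), it contains $B^{(2)}$. For $r,s\in\mathcal R$ and $x,y\in B$,
$$[r,s]x=[r,sx]-s[r,x]\in\mathcal R,\qquad y[r,s]x=[y,[r,s]x]+[r,s]xy\in\mathcal R .$$
Hence $J\subset\mathcal R$.

(c) Let $Q$ be a simple quotient, and let $U$ be a Lie ideal of $Q$ with $[U,U]$ central. Take $u\in U$ and $d=\operatorname{ad}u$. Then $d^2(Q)$ is central and $d^3=0$. Hence
$$0=d^4(x^2)=6\,(d^2x)^2 .$$
The centre is a field, so $d^2=0$. Then $0=d^2(xy)=2\,d(x)d(y)$. Replacing $y$ by $yx$ gives $d(x)Q\,d(x)=0$, so $d=0$. Thus $U$ is central.

Since $Q^{(3)}=0$, we may apply this successively to $U=Q^{(2)}$, $Q^{(1)}$ and $Q$. ∎

**Case 2.** Here $B$ has no commutative simple quotient. By Lemma 4.1, $J=B$ and $\psi=0$.

**Case 4.** By Lemma 4.1 we may replace $B$ by $B/J$, all of whose simple quotients equal $k$. By Gabriel's theorem, $B$ is then the path algebra of a finite quiver modulo an ideal contained in the span of the paths of length at least 2. The hypothesis excludes loops and parallel arrows.

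Let $e_1,\dots,e_r$ be the vertex idempotents and $B_{ij}=e_iBe_j$. For $i\ne j$ we have $B_{ij}\subset L$.

Let $\alpha\in B_{ij}$ be an arrow, and consider a longer path in $B_{ij}$. If it visits a third vertex $l$, it equals $pq=[p,q]$ with $p\in B_{il}$ and $q\in B_{lj}$. Otherwise it equals
$$\alpha q\alpha=\tfrac12[[\alpha,q],\alpha]\quad\text{with }q\in B_{ji}.$$
Therefore $B_{ij}\subset k\alpha+B^{(2)}$, and so $\omega(\alpha,B_{ij})=0$.

The operators $\operatorname{ad}e_l$ on $L$ are simultaneously diagonalizable and self-adjoint for $\omega$. Their distinct joint eigenspaces are therefore $\omega$-orthogonal, and $B_{ij}$ is one of these eigenspaces. Hence $\omega(\alpha,L)=0$, that is, $\alpha\in\mathcal R$.

Since $\mathcal R$ is a subalgebra, it contains the Jacobson radical. So $\psi$ descends to $k^r$. This algebra has one generator, and Lemma 3.1 with $a=b$ gives $\psi=0$.

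**The Kronecker obstruction.** The Kronecker algebra has a basis $1,e,p,q$ with $e^2=e$, $ep=p$, $eq=q$, and all other products of $e,p,q$ zero. Every element satisfies $a^2\in k1+ka$. So every alternating form with $\phi(1,\cdot)=0$ is a Jordan form.

Choose such a form with $\phi(p,q)=1$. Then $\psi(e,p,q)=1$. Its pullback along a surjection is again a Jordan form with $\psi\ne0$. This completes the proof of Theorem B. ∎

**Corollary 4.2.**

(a) *In characteristic 0, the free algebra on $n$ generators satisfies $T=N$ if and only if $n\le2$.*

(b) *A finite-dimensional algebra of finite global dimension over an algebraically closed field satisfies $T=N$ if and only if it has no Kronecker quotient.*

*Proof.* (a) Free algebras have $HC_1=0$ in characteristic 0 [L, §3.1]. For $n\le2$ apply Case 3. For $n\ge3$ there is a Kronecker quotient.

(b) Such an algebra has $HC_1=0$ [K, §2.5]. Its simple modules have no self-extensions [I], so $k[\varepsilon]/(\varepsilon^2)$ is not a quotient. Apply Case 4 and the Kronecker obstruction. ∎

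**A correction to [SS].** Part (a) contradicts Corollary 2.10 and Theorem 2.15 of the arXiv version of [SS]. Both rest on Remark 2.9 there, which is incorrect. The proposed counterexample $t=\delta_a(b\otimes1)\delta_a$ belongs to $T$ in every algebra, because $t\in N$ and
$$t-\sigma t=aba\wedge1-\bigl((a\circ b)\wedge a+a^2\wedge b\bigr)\in C .$$

**A further consequence.** Question 3.5 of [ABEV] asks whether $\ell^1(\mathbb S_2)$, for the free semigroup $\mathbb S_2$ on two generators, is zero Lie product determined. As noted there, it suffices to show that the Jordan derivation associated with any bounded Jordan form is a derivation. Extend the form to the unitization by $\phi(1,\cdot)=0$, and apply Case 3 to the dense free subalgebra. This gives $\psi=0$, so the answer is yes.

## 5. Proofs of Theorems D and C

### Proof of Theorem D

We show that every bounded alternating cocycle $f:A\times A\to M$ is zero. Applying this to the defect of a Jordan derivation proves the theorem.

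The reductions below adapt Johnson's standard technique for derivations; compare [ABEV, Lemma 4.1]. Fix a bounded approximate identity $(e_i)$ of $A$.

**Step 1: modules with one trivial action.** Suppose $MA=0$, and put $D=f(\cdot,c)$. By (3.2), $D(e_iae_i)=e_iaD(e_i)$. Since $D(e_i)$ is bounded,
$$D(a)=\lim_i aD(e_i).$$
Hence $f(ab,c)=af(b,c)$. Now (3.1) gives $f(a,bc)=0$, so $f=0$. The case $AM=0$ is symmetric.

**Step 2: reduction to duals of essential modules.** Embed $M$ in $Y^*$, where $Y=M^*$. Let $Y_1$ and $Y_2$ be the closed spans of $AY$ and $AYA$. The filtration
$$Y^*\supset Y_2^\perp\supset Y_1^\perp\supset0$$
has successive quotients $Y_2^*$, $(Y_1/Y_2)^*$ and $(Y/Y_1)^*$. The last two have one trivial action.

If all bounded alternating cocycles vanish for a closed submodule and for the quotient by it, then they vanish for the whole module. By Step 1, we may therefore assume that $M=Y^*$ and that $AYA$ has dense span in $Y$.

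If $A$ is unital and is the closed span of a bounded group, then $M$ is now unital, and Proposition 3.2 finishes the proof. From now on let $A=L^1(G)$.

**Step 3: extending Jordan derivations.** The algebra $A$ is an ideal of the measure algebra $M(G)$. The *strict topology* on $M(G)$ is given by the seminorms $\|\nu a\|+\|a\nu\|$ for $a\in A$. We use these standard facts (see [D]):

* The actions on $Y$ extend to make it a unital Banach $M(G)$-bimodule. For $y\in Y$, the maps $\nu\mapsto\nu y$ and $\nu\mapsto y\nu$ are strict-to-norm continuous.
* Multiplication in $M(G)$ is separately strictly continuous, and $e_i\nu\to\nu$ strictly.
* Every element of $A$ is the strict limit of a bounded net of finitely supported measures.

Call a map $M(G)\to Y^*$ *normal* if it is strict-to-weak\* continuous on bounded sets.

Let $D$ be a bounded Jordan derivation into $Y^*$, defined on $A$ or on $M(G)$. For $\nu$ in its domain, $a\in A$ and $y\in Y$,
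$$\langle D(\nu),a\circ y\rangle=\langle D(\nu\circ a),y\rangle-\langle D(a),\nu\circ y\rangle . \tag{5.1}$$
The right side is defined and strictly continuous for all $\nu\in M(G)$. The elements $a\circ y$ are dense in $Y$, since $e_i\circ y\to2y$. This has two consequences.

First, every bounded Jordan derivation $M(G)\to Y^*$ is normal.

Second, if $D$ is defined on $A$, then the weak\* limit $\tilde D(\nu)=\lim_iD(e_i\nu)$ exists. It defines a bounded linear extension of $D$ that satisfies (5.1) and is therefore normal. This extension is a Jordan derivation. Indeed, the identity
$$\tilde D(\nu\circ\nu')=\nu\circ\tilde D(\nu')+\nu'\circ\tilde D(\nu)$$
holds on $A$, and each term is separately normal.

**Step 4: extending $f$.** Since $f$ is a Jordan derivation in each variable, Step 3 lets us define the weak\* limit
$$f_1(\nu,b)=\lim_if(e_i\nu,b)\qquad(\nu\in M(G),\ b\in A).$$
Pointwise weak\* limits of Jordan derivations into $Y^*$ are Jordan derivations. So $f_1$ is a bounded Jordan derivation in each variable. For the same reasons,
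$$\tilde f(\nu,\nu')=\lim_if_1(\nu,e_i\nu')$$
exists and is a bounded Jordan derivation on $M(G)$ in each variable. Hence $\tilde f$ is separately normal.

Antisymmetry and (3.1) are multilinear identities whose terms are separately normal. They therefore extend from $A$ to $M(G)$, one variable at a time. Thus $\tilde f$ is a bounded alternating cocycle.

The point masses form a bounded group, so $\tilde f$ vanishes on pairs of point masses by Proposition 3.2. Bilinearity and separate normality give $f=0$. ∎

### Proof of Theorem C

Let $A$ be a unital C\*-algebra or $L^1(G)$. Let $B=A$ in the first case, and let $B$ be the unitization of $A$ in the second. A unital C\*-algebra is spanned by its unitary group, so Theorem D applies in both cases.

Let $\phi$ be a bounded Jordan form on $B$. By (4.2) and Theorem D, the map $a\mapsto\phi(a,\cdot)|_A$ is a bounded derivation $A\to A^*$. Every such derivation is inner, by Haagerup [H] for C\*-algebras and by Johnson [J1] for $L^1(G)$. So there is $\ell\in A^*$ with $\phi(a,b)=\ell([a,b])$ for $a,b\in A$.

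Also $\phi(\cdot,1)=0$, because $a\wedge1\in C$. Hence $\phi$ is inner on $B$, and Theorem A gives $\overline T=\mathfrak N$. ∎

## 6. Proof of Theorem E

### Approximable operators

Let $\mathcal F$ be the algebra of bounded finite-rank operators on $X$, and let $B_1=\mathbb C1+\mathcal F$. Each finite subset of $\mathcal F$ lies in $P\mathcal FP$ for some finite-rank projection $P$. So $B_1$ is a directed union of finite-dimensional semisimple algebras, and $T(B_1)=N(B_1)$ by Corollary 4.2(b). In particular, we may assume $\dim X=\infty$.

Let $t\in\mathfrak N$ and $\varepsilon>0$. Choose $t'\in B_1\otimes B_1$ with $\|t-t'\|<\varepsilon$, and put $t''=t'-\mu(t')\otimes1$. Then $\|t-t''\|<2\varepsilon$ and $\mu(t'')=0$. The operator
$$y=\mu'(t'')=\mu'(t')-\mu(t')$$
is a sum of commutators in $B_1$. So $y\in\mathcal F$ and $\operatorname{tr}y=0$.

For every $w\in\mathcal F$ there is $s\in\mathcal F\otimes\mathcal F$ with
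$$\pi(s)x=\operatorname{tr}(yx)\,w,\qquad\mu(s)=\operatorname{tr}(y)\,w,\qquad\mu'(s)=\operatorname{tr}(w)\,y .$$
For rank-one operators $w=\alpha(\cdot)\xi$ and $y=\beta(\cdot)\eta$, take $s=\beta(\cdot)\xi\otimes\alpha(\cdot)\eta$. In general, sum over rank-one decompositions.

By the Kadets–Snobar theorem, for each $n$ there is a projection $P_n$ on $X$ of rank $n$ with $\|P_n\|\le\sqrt n$. Take $w=P_n/n$. Then $\mu(s)=0$ and $\mu'(s)=y$, so
$$t''-s\in N(B_1)=T(B_1)\subset T .$$
Since $y$ is fixed and $\|w\|\le n^{-1/2}$, we have $\|\pi(s)\|<\varepsilon$ for large $n$. Hence $\|\pi(t)-\pi(t''-s)\|<3\varepsilon$. ∎

### The algebras $R(K)$ and $A(K)$

Here $R(K)$ is the uniform closure of the rational functions with poles off $K$, and $A(K)$ consists of the continuous functions on $K$ that are holomorphic in the interior $K^\circ$.

By Theorem A, a commutative Banach algebra satisfies $\overline T=\mathfrak N$ exactly when it has no nonzero bounded Jordan form. We also use the standard equivalence of the following conditions:

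* all components of $K^\circ$ are simply connected;
* $\hat{\mathbb C}\setminus K^\circ$ is connected;
* no closed curve in $K^\circ$ winds around a point outside $K^\circ$.

**Necessity.** Suppose that a piecewise smooth closed curve $\Gamma\subset K^\circ$ winds around some $\lambda\notin K^\circ$. Moving $\lambda$ slightly, we may assume $\lambda\notin K$. Then
$$\phi(g,h)=\oint_\Gamma h\,dg$$
is a Jordan form. It is bounded by Cauchy's estimates, and $\phi(z,(z-\lambda)^{-1})\neq0$. In particular, a closed annulus gives a negative answer to the problem in [SS].

**Sufficiency.** Assume that $\mathbb C\setminus K$ has finitely many components and that $\hat{\mathbb C}\setminus K^\circ$ is connected. By Mergelyan's theorem for finitely connected compact sets, $A(K)=R(K)$ [G, Chapter II].

Let $\phi$ be a bounded Jordan form, and put $\ell=\phi(z,\cdot)$. By (4.2) and Case 1 of Theorem B, $g\mapsto\phi(g,\cdot)$ is a derivation into a symmetric bimodule. Hence
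$$\phi(g,h)=\ell(g'h)$$
for rational $g$. By Runge's theorem this also holds for $g$ holomorphic near $K$. In particular, $\ell(g')=\phi(g,1)=0$.

The function $c(\lambda)=\ell((z-\lambda)^{-1})$ is holomorphic off $K$, with derivative $\ell((z-\lambda)^{-2})=0$. So it has a constant value $c_U$ on each component $U$ of $\mathbb C\setminus K$. This value is 0 on the unbounded component.

We claim that $c_U=c_V$ whenever two distinct components $U,V$ have a common boundary point $p$. Fix $\lambda\in U$ and $\nu\in V$, and let
$$0<\varepsilon<r_0=\min(|\lambda-p|,|\nu-p|).$$
Join $\lambda$ inside $U$, and $\nu$ inside $V$, by simple polygonal arcs to points within $\varepsilon$ of $p$. Let $\Omega\supset K$ be the complement of these two arcs in $\hat{\mathbb C}$. Choose a conformal map $w$ of $\Omega$ onto an annulus $\{1<|w|<\rho\}$.

For $\varepsilon<r<r_0$, the circle $|z-p|=r$ meets both arcs. Put $u=\log|w|$. The Cauchy–Schwarz inequality gives
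$$(\log\rho)^2\le2\pi r\int_{\Omega\cap\{|z-p|=r\}}|\nabla u|^2\,ds .$$
Divide by $r$, integrate in $r$, and use $\iint_\Omega|\nabla u|^2=2\pi\log\rho$. We obtain
$$\log\rho\le\frac{4\pi^2}{\log(r_0/\varepsilon)} .$$
Thus $\rho\to1$ as $\varepsilon\to0$.

Both $w$ and $(z-\lambda)/(z-\nu)$ have winding number $\pm1$ along a generator of $\pi_1(\Omega)$. So $w^{\pm1}=e^h(z-\lambda)/(z-\nu)$ for some $h$ holomorphic on $\Omega$. Therefore $\ell(w'/w)=\pm(c_U-c_V)$, and
$$n\,|c_U-c_V|=|\phi(w^n,w^{-n})|\le\|\phi\|\rho^n .$$
Letting $\varepsilon\to0$ and then $n\to\infty$ proves the claim.

The connected set $\hat{\mathbb C}\setminus K^\circ$ is the union of the closures of the finitely many components $U$. So all $c_U$ are zero. By partial fractions, $\ell$ vanishes on every rational function with poles off $K$. Hence $\ell=0$ and $\phi=0$. ∎

### An algebra with $\overline N\neq\mathfrak N$

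Let $V=\ell^1$, with unit vectors $v_n$, and put
$$u=\sum_{n\ge1}2^{-n}\,v_{2n}\wedge v_{2n+1}\in V\hat\otimes V .$$
This tensor is antisymmetric and has infinite rank.

Let $W=(V\hat\otimes V)/\mathbb Cu$ and $B=\mathbb C1\oplus V\oplus W$, with the sum norm. For $v,v'\in V$, define $vv'$ to be the class of $v\otimes v'$ in $W$. Let $W$ annihilate $V\oplus W$ on both sides. Then $B$ is a Banach algebra and $u\in\mathfrak N$.

Let $P:B\to V$ be the coordinate projection. For $t\in N$, put $t_0=(P\otimes P)t$. The class of $t_0-\sigma t_0$ in $W$ equals $\mu(t)-\mu'(t)=0$. So $t_0-\sigma t_0$ is a multiple of $u$ of finite rank, and is therefore zero.

By continuity, $P\otimes P$ maps $\overline N$ into the symmetric tensors. Since $(P\otimes P)u=u$, we conclude that $u\notin\overline N$. ∎
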